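\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\e}{\epsilon}
\newenvironment{proof}{\noindent{\sl Proof:} }{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the optimality of spheres for Schr\"odinger operators with a surface interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Schr\"odinger operators with an attractive $\delta$ interaction supported by a closed surface. In $\R^3$ we prove that, at fixed area, the sphere is a strict local maximizer of the ground state energy for the critical coupling and for every stronger one. The competitors are arbitrary Lipschitz surfaces whose interior is close to the ball in measure and which stay in a concentric ball of an explicit radius. This radius is optimal; at the critical coupling it is $\sqrt2$ times that of the sphere. We also prove a global inequality, valid in dimensions three to seven for all couplings: a surface binds at least as strongly as any sphere it encloses.
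\end{abstract}

\section{Introduction}

Finding the shape which optimizes a lowest eigenvalue is one of the oldest problems of spectral theory. For the operator $-\Delta-\alpha\delta(x-\A)$, $\alpha>0$, with $\A$ a planar loop of a given length, it has a complete solution: the ground state energy is largest for the circle, whatever the value of $\alpha$ \cite{ex,ehl}.

The three-dimensional problem was taken up by Exner and Fraas \cite{ef}. They worked at the coupling which makes the sphere critical. Their Theorem~4.3 says that a radial deformation with a fixed smooth profile, normalized to keep the area, creates a negative eigenvalue once its amplitude is small enough. They showed that long thin surfaces of the same area have no bound states, and they estimated the critical strength by the capacity. This leaves three questions. Does the local result survive above the critical coupling? Which deformations should count as small? Is there a geometric condition under which the sphere is optimal globally and for every $\alpha$?

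We answer all three. The local result holds for every coupling at or above the critical one. The deformed surface need not be smooth, connected, or a graph over the sphere. It is enough that the enclosed region is close to the ball in measure and that no part of the surface lies too far from the center, and we find exactly how far is too far. For the global question, we prove that at a fixed inradius the sphere maximizes the ground state energy, with no convexity or topological assumption.

We know of no earlier extension of \cite[Thm.~4.3]{ef} in these directions. The nearest results concern the Robin Laplacian with an attractive boundary condition. In exterior domains of dimension three and higher there is a global inequality for convex obstacles under a mean curvature constraint \cite{kl}, and the ball is optimal with respect to small smooth perturbations \cite{bu}. In bounded domains the ball has recently been shown to be the global maximizer at fixed perimeter \cite{zh}; by the example of \cite{ef} this has no counterpart here.

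Our tools come from two sources. The local proof combines an expansion in the manner of Fuglede \cite{fu} with the penalization method of \cite{cl,afm}. The global proof uses Gromov's $\mu$-bubbles \cite{gr,chl}, weighted by a positive solution of a Schr\"odinger equation as in the study of spectral curvature bounds, see e.g.\ \cite{ax}.

Sections \ref{s:prelim} and \ref{s:crit} contain the preliminaries, and the results are stated in Section~\ref{s:main}. Section~\ref{s:compare} reduces rough deformations to nearly spherical ones, which are treated in Section~\ref{s:local}. An example in Section~\ref{s:example} shows that the local theorem is sharp. The global inequality is proved in Section~\ref{s:global}.

\section{Interactions supported by a surface}\label{s:prelim}

Throughout, $\Omega\subset\R^d$, $d\ge3$, is a bounded open set with a Lipschitz boundary $\A$, not necessarily connected. We write $|\Omega|$ for its volume, $P(\Omega)$ for its perimeter, and $\mathrm dS$ for the surface measure. The open ball of radius $r$ centered at the origin is $B_r$, and $S_r=\partial B_r$. The operator $\mathsf H_{\alpha,\A}$ is associated with the form
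$$
\int_{\R^d}|\nabla\varphi|^2\dd x-\alpha\int_\A|\varphi|^2\dd S,\qquad \varphi\in H^1(\R^d).
$$
Its essential spectrum is $[0,\infty)$, see \cite{beks}. We denote the bottom of its spectrum by $\lambda(\alpha,\A)$.

For $\kappa\ge0$ let $\mathcal H_\kappa$ be the completion of the real functions from $C_0^\infty(\R^d)$ with respect to
$$
\E[\varphi]:=\int_{\R^d}\big(|\nabla\varphi|^2+\kappa^2\varphi^2\big)\dd x,
$$
and let $G_\kappa$ be the Green function of $-\Delta+\kappa^2$. If $\tau$ is a positive measure with a bounded density on a compact Lipschitz surface, the form $\int\varphi^2\dd\tau$ defines a compact operator $T_\tau\ge0$ on $\mathcal H_\kappa$. It has the same nonzero eigenvalues as the Birman--Schwinger operator with the kernel $G_\kappa(x-x')$ on $L^2(\tau)$. Since this kernel is positive, the eigenvalue $\|T_\tau\|$ is simple and has a positive eigenfunction. The Schur test gives
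\begin{equation}\label{schur}
\|T_\tau\|\le\sup\,(G_\kappa*\tau).
\end{equation}

\section{Critical and supercritical coupling}\label{s:crit}

To treat all couplings at once we introduce
\begin{equation}\label{ak}
\alpha_\kappa(\A):=\inf_{\varphi\in\mathcal H_\kappa}\frac{\E[\varphi]}{\int_\A\varphi^2\dd S}=\|T_{\mathrm dS}\|^{-1}.
\end{equation}
By the variational principle,
\begin{equation}\label{equiv}
\lambda(\alpha,\A)<-\kappa^2\quad\Longleftrightarrow\quad\alpha>\alpha_\kappa(\A).
\end{equation}
Thus $\alpha_0(\A)$ is the critical coupling studied in \cite{ef}, and for $\kappa>0$ the number $\alpha_\kappa(\A)$ is the coupling at which the ground state energy equals $-\kappa^2$. Every $\alpha\ge\alpha_0(\A)$ is of the form $\alpha_\kappa(\A)$ with a unique $\kappa\ge0$.

For spheres we put $y(r):=1/\alpha_\kappa(S_r)$. In three dimensions
$$
y(r)=\frac{1-e^{-2\kappa r}}{2\kappa}.
$$
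Here and below, such expressions are understood as limits if $\kappa=0$. We need the following classical properties in a general dimension.

\begin{lemma}\label{l:y}
Let $n=d-1$. The function $y$ satisfies $y'>0$, $y''\le0$, $0<y(r)\le Cr$, and
\begin{equation}\label{erm}
2yy''-y'^2+1=4Vy^2,\qquad V(r):=\kappa^2+\frac{n(n-2)}{4r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Separation of variables gives $y=F_1F_2$, where $F_j''=VF_j$ and $F_1'F_2-F_1F_2'=1$. Explicitly, $F_1=\sqrt r\,I_p(\kappa r)$ and $F_2=\sqrt r\,K_p(\kappa r)$ with $p=\frac{n-1}2$ if $\kappa>0$, while $F_1=r^{n/2}/(n-1)$ and $F_2=r^{1-n/2}$ if $\kappa=0$. Then $y''=2Vy+2F_1'F_2'$ and $y'^2-1=4yF_1'F_2'$, which proves (\ref{erm}).

The positive eigenfunction of the Birman--Schwinger operator on $S_r$ is constant. Using the chord length as the integration variable we get
$$
y(r)=\int_0^{2r}k(z)\Big(1-\frac{z^2}{4r^2}\Big)^{(n-2)/2}\dd z,\qquad k(z)=|\mathbb S^{n-1}|\,z^{n-1}G_\kappa(z).
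$$
The function $k$ is constant for $\kappa=0$ and proportional to $z^pK_p(\kappa z)$ otherwise, so it is bounded, positive and nonincreasing. The second factor is a nonincreasing function of $z/2r$. By the layer cake formula, $y$ is therefore an average of the functions $r\mapsto\int_0^{2r\gamma}k(z)\dd z$ over $\gamma\in(0,1]$. Each of them is concave, has a positive derivative, and is at most $2rk(0+)$.
\end{proof}

\section{Main results}\label{s:main}

We begin with the fixed area in $\R^3$. By scaling it suffices to deform the unit sphere. Let $\Lambda_\kappa>1$ be the solution of
\begin{equation}\label{Lam}
\Lambda^2e^{2\kappa(\Lambda-1)}=\frac{e^{2\kappa}-1}{\kappa}.
\end{equation}
The right-hand side equals $2e^\kappa\kappa^{-1}\sinh\kappa$, from which one sees that
$$
\Lambda_0=\sqrt2,\qquad \sqrt2\le\Lambda_\kappa<2,\qquad \lim_{\kappa\to\infty}\Lambda_\kappa=2.
$$

\begin{theorem}\label{t:local}
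Let $d=3$, $\kappa\ge0$, and $\alpha=\alpha_\kappa(S_1)$.
\begin{itemize}
\item[(a)] For every $\Lambda\in(1,\Lambda_\kappa)$ there are $\delta,c>0$ such that the conditions
$$
P(\Omega)=4\pi,\qquad \Omega\subset B_\Lambda,\qquad |\Omega\sd B_1|<\delta
$$
imply
\begin{equation}\label{main}
\alpha_\kappa(\A)\le\alpha_\kappa(S_1)-c\,\big(|B_1|-|\Omega|\big).
\end{equation}
In particular, $\lambda(\alpha,\A)<\lambda(\alpha,S_1)=-\kappa^2$ unless $\A$ is a sphere.
\item[(b)] The radius $\Lambda_\kappa$ is optimal. For every $\delta>0$ there is a set $\Omega\subset B_{\Lambda_\kappa}$, bounded by a smooth surface diffeomorphic to the sphere, such that $P(\Omega)=4\pi$, $|\Omega\sd B_1|<\delta$, and $\alpha_\kappa(\A)>\alpha_\kappa(S_1)$.
\end{itemize}
\end{theorem}

The last claim in (a) follows from (\ref{main}), (\ref{equiv}) and the isoperimetric inequality. The local theorem of \cite{ef} corresponds to $\kappa=0$ and to the surfaces $r=1+\e\rho$ with a fixed smooth $\rho$, rescaled to the area $4\pi$. Note that any $\Lambda<\sqrt2$ is admissible for all couplings.

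In the global result the area is replaced by the radius of an enclosed ball.

\begin{theorem}\label{t:global}
Let $3\le d\le7$ and $B_R\subset\Omega$, $\Omega\ne B_R$. Then
$$
\alpha_\kappa(\A)<\alpha_\kappa(S_R)\qquad\text{for all }\kappa\ge0.
$$
Consequently, $\lambda(\alpha,\A)<\lambda(\alpha,S_R)$ for every $\alpha\ge(d-2)/R$.
\end{theorem}

For $\alpha<(d-2)/R$ we have trivially $\lambda(\alpha,\A)\le0=\lambda(\alpha,S_R)$. Hence the sphere maximizes the ground state energy at a fixed inradius for every $\alpha>0$. In three dimensions the theorem gives the explicit bound $\lambda(\alpha,\A)<-\kappa^2$ for $\alpha>1/R$, where $\kappa>0$ solves $2\kappa=\alpha(1-e^{-2\kappa R})$.

\begin{remark}
{\rm Some questions remain open. Our $\delta$ comes from a compactness argument and depends on $\kappa$. We do not know whether the fixed-area inequality holds for every surface with $B_r\subset\Omega\subset B_{\sqrt2\,r}$, without a smallness assumption. The restriction $d\le7$ in Theorem~\ref{t:global} is used only for the regularity of minimizing hypersurfaces, and we have not removed it.}
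\end{remark}

\section{Penalized perimeter and a comparison principle}\label{s:compare}

In this section and the next two, $d=3$. We associate with $\Omega$ a more regular set whose boundary carries less of every slowly varying weight. The relaxation used in the proof is that of \cite{ce}.

\begin{lemma}\label{l:sweep}
Let $\Omega\subset B_\Lambda$, $P(\Omega)=4\pi$, and $K\ge4$. There is a set $E\subset B_\Lambda$ of finite perimeter with the following properties:
\begin{itemize}
\item[(i)] $s:=4\pi-P(E)\ge K|E\sd\Omega|$;
\item[(ii)] $P(E)\le P(F)+K|E\sd F|$ for all bounded sets $F$;
\item[(iii)] $|E\sd B_1|\le4|\Omega\sd B_1|$;
\item[(iv)] for every compactly supported Lipschitz function $W\ge0$,
$$
\int_\A W\dd S-\int_{\partial^*E}W\dd S\ge\int_{E\sd\Omega}\big(KW-|\nabla W|\big)\dd x,
$$
where $\partial^*E$ is the reduced boundary.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J(F):=P(F)+K|F\sd\Omega|$. Intersecting $F$ with the convex set $B_\Lambda$ increases neither term. Hence, by compactness and lower semicontinuity, $J$ has a minimizer $E\subset B_\Lambda$. Claims (i) and (ii) follow from $J(E)\le J(\Omega)$ and $J(E)\le J(F)$.

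The field $x/\max(1,|x|^3)$ has length at most one and divergence $3\chi_{B_1}$. Therefore $P(E)\ge3|E\cap B_1|\ge4\pi-3|E\sd B_1|$, and
$$
K|E\sd\Omega|\le s\le3|E\sd\Omega|+3|\Omega\sd B_1|.
$$
This gives $|E\sd\Omega|\le3|\Omega\sd B_1|$, and (iii) follows.

In (iv) we may assume $W\le1$. Put $g=(1-W)\chi_E+W\chi_\Omega$. By the coarea formula,
$$
\int|Dg|+K\int|g-\chi_\Omega|\dd x=\int_0^1J(\{g>t\})\dd t\ge J(E).
$$
It remains to insert $|g-\chi_\Omega|=(1-W)\chi_{E\sd\Omega}$ and
$$
|Dg|\le(1-W)|D\chi_E|+W|D\chi_\Omega|+|\nabla W|\chi_{E\sd\Omega}\dd x.
$$
\end{proof}

For a function $\rho$ on $S_1$ put $E_\rho:=\{r\xi:\ \xi\in S_1,\ 0\le r<1+\rho(\xi)\}$. We use the following standard consequence of the regularity theory for almost minimal boundaries, see \cite{ta}, \cite[Secs.~2, 3]{cl} and \cite[Thm.~4.2]{afm}.

\begin{proposition}\label{p:reg}
Given $K,\eta>0$, there is a $\delta'>0$ such that every set $E\subset B_3$ with property (ii) and $|E\sd B_1|<\delta'$ coincides, up to a null set, with some $E_\rho$ satisfying $\|\rho\|_{C^{1,1/4}(S_1)}<\eta$.
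\end{proposition}

\section{Local deformations of a sphere}\label{s:local}

Fix $\kappa\ge0$. The minimizer $f$ in (\ref{ak}) for $S_1$ is radial. It equals $f_-$ for $r\le1$ and $f_+$ for $r\ge1$, where
$$
f_-(r)=\frac{\sinh\kappa r}{r\sinh\kappa},\qquad f_+(r)=\frac{e^{-\kappa(r-1)}}r.
$$
We put
$$
a=f_-'(1)=\kappa\coth\kappa-1,\qquad b=-f_+'(1)=\kappa+1,\qquad m=b-a,
$$
so that $\alpha:=\alpha_\kappa(S_1)=a+b$. An important role is played by
$$
\theta:=1-\frac m2=\frac{\kappa}{e^{2\kappa}-1}=\frac{y'(1)}{2y(1)}.
$$
In the unit ball we have $f^2\ge\kappa^2/\sinh^2\kappa\ge2\theta$. Hence (\ref{Lam}) means that
\begin{equation}\label{thr}
f(r)^2>\theta\ \text{ for } r<\Lambda_\kappa,\qquad f(r)^2<\theta\ \text{ for }r>\Lambda_\kappa.
\end{equation}

Let $g=\sum_lg_l$ be the expansion of a function on $S_1$ into spherical harmonics. The finite-energy solutions of $(-\Delta+\kappa^2)v=0$ inside and outside $S_1$ with boundary values $g$ have the energies $\sum_la_l\|g_l\|^2$ and $\sum_lb_l\|g_l\|^2$. Here $\|\cdot\|$ is the norm of $L^2(S_1)$, and $a_l$, $b_l$ are the minima of
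$$
\int\big(r^2F'^2+(z+\kappa^2r^2)F^2\big)\dd r,\qquad F(1)=1,\quad z=l(l+1),
$$
over $(0,1)$ and $(1,\infty)$, respectively. These minima make sense for all real $z\ge0$ and are nondecreasing concave functions of $z$. We have $a_0=a$ and $b_0=b$, and the recurrence relations for Bessel functions give
\begin{equation}\label{rec}
(a_l-l)(a_{l+1}+l+2)=\kappa^2=(b_l+l)(b_{l+1}-l-2).
\end{equation}
For $\kappa=0$ one has $a_l=l$ and $b_l=l+1$. With a real parameter $t$ we define
\begin{multline}\label{q}
q_l:=(a_l-a_1)(t-a)^2+(b_l-b_1)(t+b)^2+(a_1+b_1-\alpha)t^2\\-\tfrac14(b^2-a^2)\big(l(l+1)-2\big).
\end{multline}

\begin{lemma}\label{l:q}
Let $t=-\frac14$ if $\kappa=0$, and $t=0$ if $\kappa>0$. Then $q_2<0$, and $q_l\le\frac14\big(l(l+1)-2\big)q_2$ for all $l\ge2$.
\end{lemma}

\begin{proof}
The expression (\ref{q}) is concave in $z=l(l+1)$ and nonnegative at $z=2$, which gives the second claim. If $\kappa=0$, then $q_2=4t^2+2t=-\frac14$.

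Let $\kappa>0$, so that $q_2=(a_2-a_1+1)a^2+(b_2-b_1-1)b^2$. By (\ref{rec}) we have $\kappa^2-3a=a(a_1-1)>0$ and
\begin{align*}
\frac{q_2}{\kappa^2}&=\Big(\frac{a^3}{\kappa^2-3a}-a\Big)+\Big(\frac{b^3}{\kappa^2+3b}-b\Big)\\
&=\Big(1-\frac{1-\kappa^3\cosh\kappa/\sinh^3\kappa}{\kappa^2-3a}\Big)+\Big(\frac1{\kappa^2+3b}-1\Big).
\end{align*}
Thus $q_2<0$ if and only if $(\kappa^2+3b)\kappa^3\cosh\kappa/\sinh^3\kappa<3(a+b)$, that is,
$$
\kappa^2+3\kappa+3<\frac{3\sinh^2\kappa}{\kappa^2}+\frac{3\sinh^3\kappa}{\kappa^2\cosh\kappa}.
$$
The first term on the right exceeds $3+\kappa^2$. The second exceeds $3\kappa$ by Lazarevi\'c's inequality $\sinh^3\kappa>\kappa^3\cosh\kappa$. The latter holds because the derivative of $\sinh\kappa\,(\cosh\kappa)^{-1/3}$ equals $\frac23(\cosh\kappa)^{2/3}+\frac13(\cosh\kappa)^{-4/3}>1$.
\end{proof}

Next we construct a trial function for a nearly spherical set. The positive constants $c,C,\eta_0$ in the following proposition and its proof depend on $\kappa$ only.

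\begin{proposition}\label{p:near}
Suppose that $E=E_\rho$ has its barycenter at the origin, that $\eta:=\|\rho\|_{C^{1,1/4}}\le\eta_0$, and that $s:=4\pi-P(E)\ge0$. Then there is a Lipschitz function $u\in\mathcal H_\kappa$, vanishing at infinity, such that $\|u-f\|_\infty\le C\eta$, $\|\nabla u\|_\infty\le C$, and
\begin{equation}\label{near}
\E[u]-\alpha\int_{\partial E}u^2\dd S\le(\alpha\theta+C\eta)s-c\|\rho\|_{H^1}^2.
\end{equation}
Moreover, $|B_1|-|E|\le C(s+\|\rho\|_{H^1}^2)$.
\end{proposition}

\begin{proof}
Take $t$ from Lemma~\ref{l:q} and put $g_\pm=1+t\rho-f_\pm(1+\rho)$. Let $V_-$ and $V_+$ be the interior and exterior solutions with the boundary values $g_-$ and $g_+$ on $S_1$. Define
$$
v_\pm(x)=V_\pm\Big(\frac{x}{1+\rho(x/|x|)}\Big),\qquad
u=\begin{cases}f_-+v_-&\text{in }E,\\ f_++v_+&\text{outside }E.\end{cases}
$$
Both branches equal $1+t\rho$ on $\partial E$. Since $\|g_\pm\|_{C^{1,1/4}}\le C\eta$, the maximum principle and Schauder estimates give the stated bounds on $u$.

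We write $\simeq$ for equality up to an error bounded by $C\eta\|\rho\|_{H^1}^2$. The differential of the change of variables in $v_\pm$ differs from the identity by $O(\eta)$. Furthermore, $g_-=(t-a)\rho$ and $g_+=(t+b)\rho$ up to terms of $H^1$ norm $O(\eta\|\rho\|_{H^1})$, and $a_l,b_l\le C(1+l)^2$ by concavity. Hence the energies of $v_-$ in $E$ and of $v_+$ outside $E$ add up to
$$
\E_v\simeq\sum_l\big(a_l(t-a)^2+b_l(t+b)^2\big)\|\rho_l\|^2.
$$
As $f_\pm$ solve the equation in the respective regions, Green's formula gives
$$
\E[u]=\E_v+\int_{S_1}(\Phi_--\Phi_+)\dd S,\qquad
\Phi_\pm=\big(2+2t\rho-f_\pm(r)\big)r^2f_\pm'(r)\Big|_{r=1+\rho}.
$$
Using $(r^2f_\pm')'=\kappa^2r^2f_\pm$ and writing $p=f_\pm'(1)$, we find
$$
\Phi_\pm=p+(2pt+\kappa^2-p^2)\rho+(2\kappa^2t+\kappa^2+p^2-p\kappa^2)\rho^2+O(|\rho|^3).
$$
With $p=a$ and $p=-b$ this yields
$$
\E[u]\simeq\E_v+\alpha\int_{S_1}\big(1+(2t+m)\rho-(m+\kappa^2)\rho^2\big)\dd S.
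$$
The area element of $\partial E$ is $(1+\rho)\sqrt{(1+\rho)^2+|\nabla\rho|^2}\dd S$, so
\begin{align}
-s&\simeq\int_{S_1}\big(2\rho+\rho^2+\tfrac12|\nabla\rho|^2\big)\dd S,\label{area}\\
\int_{\partial E}u^2\dd S&\simeq-s+\int_{S_1}\big(1+2t\rho+(t^2+4t)\rho^2\big)\dd S.\nonumber
\end{align}
Since $1-\theta=m/2$, the terms linear in $\rho$ cancel in the combination
$$
\mathcal L:=\E[u]-\alpha\int_{\partial E}u^2\dd S-\alpha\theta s.
$$
The coefficient of $\|\rho_l\|^2$ in what remains is
$$
a_l(t-a)^2+b_l(t+b)^2-\alpha\Big(t^2+4t+\kappa^2+\frac m4\big(6+l(l+1)\big)\Big).
$$
By (\ref{rec}) we have $aa_1=\kappa^2-2a$ and $bb_1=\kappa^2+2b$, whence
$$
a_1(t-a)^2+b_1(t+b)^2=(a_1+b_1)t^2+\alpha(4t+\kappa^2+2m).
$$
The coefficient is therefore $q_l$, and $\mathcal L\simeq\sum_lq_l\|\rho_l\|^2$.

It remains to control the two lowest modes. From (\ref{area}) we get $\|\rho_0\|\le C(s+\|\rho\|_{H^1}^2)$, which also proves the volume estimate. The barycenter condition $\int_{S_1}(1+\rho)^4\xi\dd S=0$ gives $\|\rho_1\|\le C\|\rho\|^2$. Both $\|\rho_0\|$ and $\|\rho_1\|$ are also $O(\eta)$, so
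$$
\|\rho_0\|^2+\|\rho_1\|^2\le C\eta\big(s+\|\rho\|_{H^1}^2\big).
$$
Lemma~\ref{l:q} now implies $\mathcal L\le-2c\|\rho\|_{H^1}^2+C\eta(s+\|\rho\|_{H^1}^2)$, and (\ref{near}) follows if $\eta_0$ is small.
\end{proof}

We can now give the \emph{proof of Theorem~\ref{t:local}(a)}. Choose $\Lambda'\in(\Lambda,\Lambda_\kappa)$. By (\ref{thr}) there is a $\sigma>0$ such that $f^2\ge\theta+3\sigma$ on $\overline{B_{\Lambda'}}$. The functions $u$ of Proposition~\ref{p:near} satisfy $|\nabla(u^2)|\le C_0$, with $C_0$ depending on $\kappa$ only. Fix $K=\max(4,C_0/\sigma)$ and take the set $E$ from Lemma~\ref{l:sweep}.

By part (iii) of the lemma, the barycenter of $E$ is $O(\delta)$. We translate $E$ and $\Omega$ together so that it becomes zero. For small $\delta$ both sets then lie in $B_{\Lambda'}$, and $|E\sd B_1|=O(\delta)$. By Proposition~\ref{p:reg} we have $E=E_\rho$, with $\eta=\|\rho\|_{C^{1,1/4}}$ as small as we wish. In particular, we may assume that the corresponding $u$ satisfies $u^2\ge\theta+2\sigma$ on $\overline{B_{\Lambda'}}$.

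Put $W=(u^2-\theta-\sigma)_+$. On $\overline{B_{\Lambda'}}$ we have $W=u^2-\theta-\sigma\ge\sigma$, and so $KW\ge|\nabla W|$ there. Part (iv) of the lemma gives
$$
\int_\A u^2\dd S\ge\int_{\partial E}u^2\dd S+(\theta+\sigma)s.
$$
Combining this with (\ref{near}), we obtain for small $\eta$
$$
\E[u]-\alpha\int_\A u^2\dd S\le-\tfrac12\alpha\sigma s-c\|\rho\|_{H^1}^2.
$$
On the other hand, part (i) and the volume estimate of Proposition~\ref{p:near} give
$$
|B_1|-|\Omega|\le|B_1|-|E|+s/K\le C\big(s+\|\rho\|_{H^1}^2\big).
$$
Since $0<\int_\A u^2\dd S\le C$, inequality (\ref{main}) follows from (\ref{ak}). \hfill$\blacksquare$

\section{A distant bubble example}\label{s:example}

In this section we prove part (b) of Theorem~\ref{t:local}. The idea is to move a little of the area to a place where $f^2<\theta$.

Fix a small $\beta>0$ and a point $x_0$ with $|x_0|=\Lambda_\kappa+\beta$. Let $\Omega_\e$ be the union of $B_R$, of the ball of radius $\e$ centered at $x_0$, and of the $\e^3$-neighborhood of the segment $[0,x_0]$. We round off the two edges on the scale $\e^3$, so that $\A_\e=\partial\Omega_\e$ is smooth and diffeomorphic to the sphere. We choose $R$ so that $P(\Omega_\e)=4\pi$. Then $R=1-\frac12\e^2+O(\e^3)$, and
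$$
y(R)=y(1)\big(1-\theta\e^2+O(\e^3)\big).
$$

Let $\tau$ be the surface measure on $\A_\e\setminus S_R$. Its mass is $4\pi\e^2+O(\e^3)$, all but $O(\e^3)$ of which lies on the small sphere. By (\ref{schur}) we have $\|T_\tau\|=O(\e)$. Let $T_R$ be the operator of the surface measure on $S_R$. Its largest eigenvalue $y(R)$ is separated from the rest of the spectrum by a gap $\gamma>0$, uniformly for $R$ close to one. The normalized eigenfunction $\varphi_R$ tends uniformly to $(y(1)/4\pi)^{1/2}f$ as $R\to1$, hence
$$
I:=\int\varphi_R^2\dd\tau=y(1)\big(f(|x_0|)^2+o(1)\big)\e^2.
$$

Write a unit vector of $\mathcal H_\kappa$ as $\varphi=k\varphi_R+g$ with $g\perp\varphi_R$. The surface measure of $\A_\e$ is at most the sum of $\tau$ and that of $S_R$. Therefore
$$
\int_{\A_\e}\varphi^2\dd S\le y(R)-\gamma\,\E[g]+(1+\e^{1/2})I+(1+\e^{-1/2})\|T_\tau\|\,\E[g].
$$
For small $\e$ the sum of the terms containing $g$ is nonpositive, and we get
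$$
\frac1{\alpha_\kappa(\A_\e)}\le y(1)\Big(1+\big(f(|x_0|)^2-\theta\big)\e^2+o(\e^2)\Big).
$$
By (\ref{thr}) the right-hand side is smaller than $y(1)=1/\alpha_\kappa(S_1)$ for small $\e$. Finally, we translate $\Omega_\e$ by $-2\beta x_0/|x_0|$. If $\e<\beta$, the translated set lies in $B_{\Lambda_\kappa}$ and differs from $B_1$ by a set of volume $O(\beta)$. This proves the claim. \hfill$\blacksquare$

\section{Surfaces enclosing a ball}\label{s:global}

Let now $3\le d\le7$ and $n=d-1$. We prove a stronger statement, in which each point of $\A$ carries the coupling appropriate to the sphere through that point.

\begin{proposition}\label{p:weighted}
Let $0\in\Omega$ and $\omega(x):=1/y(|x|)$. Then there is a $\varphi\in\mathcal H_\kappa$, positive on $\A$, such that $\int_\A\omega\varphi^2\dd S\ge\E[\varphi]$.
\end{proposition}

This implies Theorem~\ref{t:global}. Indeed, if $B_R\subset\Omega\neq B_R$, then Lemma~\ref{l:y} shows that $\omega\le\alpha_\kappa(S_R)$ on $\A$, with strict inequality on a nonempty relatively open subset. Thus $\alpha_\kappa(S_R)\int_\A\varphi^2\dd S>\E[\varphi]$.

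We use three known results; the last two are needed only for $d\ge4$.
\begin{itemize}
\item[(A)] \cite[Prop.~12]{chl} Let $M\subset\R^d$, $d\le7$, be a closed spherical shell and $\Theta>0$ a smooth function on it. Let $h$ be smooth in the interior of $M$ and tend to $+\infty$ at the inner boundary and to $-\infty$ at the outer one. Let $D_0$ be a concentric ball with boundary in the interior of $M$. Then the functional
$$
\int_{\partial^*D}\Theta\dd S-\int_M(\chi_D-\chi_{D_0})h\Theta\dd x
$$
has a minimizer with smooth boundary among the sets $D$ for which $D\sd D_0$ is compactly contained in the interior of $M$.
\item[(B)] \cite{hi} On a closed spin manifold of dimension $n\ge3$, the lowest eigenvalue of the squared Dirac operator is at least $\frac n{4(n-1)}$ times that of the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+\mathrm{Scal}$.
\item[(C)] \cite[Main Theorem]{ba} If a closed connected spin manifold of dimension $n$ admits a $1$-Lipschitz map of nonzero degree to the unit sphere $\mathbb S^n$, then the lowest eigenvalue of its squared Dirac operator is at most $n^2/4$.
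\end{itemize}

\noindent{\sl Proof of Proposition~\ref{p:weighted}:} It suffices to show that $\|T_{\omega\,\mathrm dS}\|\ge1$, since the principal eigenfunction then has the required properties. Suppose, to the contrary, that
\begin{equation}\label{contra}
\int_\A\omega\varphi^2\dd S\le\gamma\,\E[\varphi]\quad\text{for some }\gamma<1\text{ and all }\varphi\in\mathcal H_\kappa.
\end{equation}

\emph{Step 1: a function which jumps across $\A$.} Put $t(x)=\int_1^{|x|}\mathrm dr/y(r)$. Then $|\nabla t|=\omega$, and by Lemma~\ref{l:y} the range of $t$ is $\R$. For large $L$ the shell $M=\{|t|\le L\}$ contains $\A$ in its interior, and its inner boundary lies in $\Omega$. In the interior of $M$ define
$$
\zeta_1=\coth\frac{L+t}2,\qquad\zeta_2=-\coth\frac{L-t}2,\qquad j=\zeta_1-\zeta_2.
$$
We have $|\nabla\zeta_i|=\frac12\omega(\zeta_i^2-1)$, and $j\to2$ uniformly near $\A$ as $L\to\infty$.

Let $\eta_\e\ge0$ be a standard mollifier, and let $\chi$ and $\sigma$ be its convolutions with $\chi_\Omega$ and with the surface measure of $\A$. Then $|\nabla\chi|\le\sigma$. Put
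$$
\zeta=\chi\zeta_1+(1-\chi)\zeta_2,\qquad U=\tfrac14\omega^2j^2\chi(1-\chi)+\tfrac12\omega j\sigma.
$$
The function $U$ is smooth and supported within the distance $\e$ of $\A$. From
\begin{gather*}
|\nabla\zeta|\le\chi|\nabla\zeta_1|+(1-\chi)|\nabla\zeta_2|+j\sigma,\\
\chi\zeta_1^2+(1-\chi)\zeta_2^2-\zeta^2=j^2\chi(1-\chi)
\end{gather*}
we obtain
\begin{equation}\label{zeta}
\tfrac12\omega^2(1-\zeta^2)+\omega|\nabla\zeta|\le2U.
\end{equation}

\emph{Step 2: a positive solution.} Applying (\ref{contra}) to the translates of $\varphi$ and averaging, we get
$$
\int\tfrac12\omega j\sigma\varphi^2\dd x\le\gamma\,\E[\varphi]\sup_{x\in\A,\,|z|\le\e}\frac{(\omega j)(x+z)}{2\omega(x)}.
$$
The supremum tends to one as $L\to\infty$ and $\e\to0$. The first term in $U$ tends to zero in $L^{d/2}$, so by the Sobolev inequality its contribution is $o(1)\E[\varphi]$. We can therefore fix $L$ and $\e$ so that $\int U\varphi^2\dd x\le\gamma'\E[\varphi]$ with some $\gamma'<1$.

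Let $u>0$ be the Dirichlet ground state of $-\Delta+\kappa^2-U$ in an open ball containing $M$. Its eigenvalue $\lambda_*$ is positive, and $w=\ln u$ is smooth on $M$ and satisfies
\begin{equation}\label{w}
\Delta w+|\nabla w|^2=\kappa^2-U-\lambda_*.
\end{equation}

\emph{Step 3: a stable hypersurface.} Apply (A) with $\Theta=\omega u^2$ and $h=\omega\zeta$. The boundary of the minimizer has a connected component $N$ with a nonzero winding number about the origin. Let $\nu$ be the outer normal of the minimizer, $A$ the second fundamental form of $N$, and $H=\operatorname{tr}A=\operatorname{div}_N\nu$. Write $\ell=\ln\omega$, so that $\ln\Theta=\ell+2w$, and let the subscript $\nu$ denote the normal derivative. The first and second variations give
\begin{gather}
H+2w_\nu=h-\ell_\nu,\label{first}\\
0\le\int_N\Theta\Big(|\nabla_N\phi|^2+\big(\nabla^2(\ell+2w)(\nu,\nu)-|A|^2-h_\nu\big)\phi^2\Big)\dd S\label{second}
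\end{gather}
for all $\phi\in C^\infty(N)$. We substitute $\phi=\Theta^{-1/2}\psi$ and, by (\ref{w}),
$$
\nabla^2w(\nu,\nu)=\kappa^2-U-\lambda_*-|\nabla_Nw|^2-w_\nu^2-Hw_\nu-\Delta_Nw.
$$
The resulting terms fall into three groups.

The first group contains the tangential derivatives. Put $X_\pm=\nabla_N\psi\pm\frac12\psi\nabla_N\ell$ and $Z=\psi\nabla_Nw$. After integrating $-2\psi^2\Delta_Nw$ by parts, these terms are
\begin{align*}
|X_--Z|^2+4\nabla_N\psi\cdot Z-2|Z|^2&=|X_-|^2+2X_+\cdot Z-|Z|^2\\
&\le|X_-|^2+|X_+|^2=2|\nabla_N\psi|^2+\tfrac12\psi^2|\nabla_N\ell|^2.
\end{align*}

The second group contains the normal derivatives of $w$ and $h$. By (\ref{first}) and $h_\nu=h\ell_\nu+\omega\zeta_\nu$,
\begin{align*}
-2w_\nu^2-2Hw_\nu-h_\nu&=\tfrac12H^2-\tfrac12(h-\ell_\nu)^2-h\ell_\nu-\omega\zeta_\nu\\
&\le\tfrac12H^2-\tfrac12\omega^2\zeta^2-\tfrac12\ell_\nu^2+\omega|\nabla\zeta|.
\end{align*}

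The third group collects all the terms with the radial function $\ell=-\ln y$, including those just produced. Let $r=|x|$, and let $\vartheta$ be the angle between $\nu$ and $x$. By Lemma~\ref{l:y},
\begin{align*}
\nabla^2\ell(\nu,\nu)+\tfrac12|\nabla_N\ell|^2-\tfrac12\ell_\nu^2
&=\frac{y'^2-2yy''}{2y^2}+\frac{y''-y'/r}{y}\sin^2\vartheta\\
&\le\tfrac12\omega^2-2\kappa^2-\frac{n(n-2)}{2r^2}.
\end{align*}

Inserting the three estimates into (\ref{second}) and using (\ref{zeta}), we arrive at
\begin{equation}\label{stab}
\int_N\Big(2|\nabla_N\psi|^2+\Big(\tfrac12H^2-|A|^2-\frac{n(n-2)}{2r^2}\Big)\psi^2\Big)\dd S\ge2\lambda_*\int_N\psi^2\dd S
\end{equation}
for all $\psi\in C^\infty(N)$.

\emph{Step 4: the contradiction.} If $d=3$, then $n=2$ and $|A|^2\ge\frac12H^2$, so (\ref{stab}) fails for $\psi=1$.

Let $n\ge3$. The Gauss equation $\mathrm{Scal}=H^2-|A|^2$ and the inequality $H^2\le n|A|^2$ give
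$$
\tfrac12H^2-|A|^2\le\frac{n-2}{2(n-1)}\,\mathrm{Scal}.
$$
Hence (\ref{stab}) implies, for every $\psi\not\equiv0$,
$$
\int_N\Big(\frac{4(n-1)}{n-2}|\nabla_N\psi|^2+\mathrm{Scal}\,\psi^2\Big)\dd S>n(n-1)\int_N\frac{\psi^2}{r^2}\dd S.
$$
Let $g$ be the induced metric on $N$. By conformal covariance, the last inequality says that the lowest eigenvalue of the conformal Laplacian of $(N,r^{-2}g)$ exceeds $n(n-1)$. Being an oriented hypersurface in $\R^d$, the manifold $N$ is spin. By (B), the lowest eigenvalue of the squared Dirac operator of $(N,r^{-2}g)$ exceeds $n^2/4$. However, $x\mapsto x/|x|$ is a $1$-Lipschitz map of nonzero degree from $(N,r^{-2}g)$ to $\mathbb S^n$. This contradicts (C), and the proof is complete. \hfill$\blacksquare$

\end{document}
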